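\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
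\newcommand{\Sc}{\mathcal S}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Symplectic leaves of loop groups]{Symplectic Leaves of Loop Groups for All Nondegenerate Classical $r$-Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symplectic leaves of the formal loop group of a simple complex group, for the Sklyanin bracket of an arbitrary nondegenerate $r$-matrix: rational, trigonometric or elliptic. The finite-dimensional leaves are those through rational loops. Up to a discrete group of translations they are in bijection with the Smith normal forms of degree zero, and each of them is cut out exactly by a double coset in a simply connected group. Every other leaf is Zariski dense in a double coset of a bounded open subgroup. This extends Shapiro's classification of the leaves of monic matrix polynomials to all simple types, all nondegenerate $r$-matrices and all formal loops.
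\end{abstract}

\maketitle

\section*{Introduction}

Phase spaces of lattice integrable systems arise as symplectic leaves of loop groups, equipped with the Sklyanin bracket of a classical $r$-matrix. In a finite-dimensional Poisson-Lie group the leaves are the dressing orbits \cite{STS85,LW90}. They were studied in \cite{KZ02} for the standard structure and in \cite{Yak02} for the Belavin--Drinfeld structures. For loop groups, the model result is a theorem of Shapiro \cite{Sha16} about Yang's $r$-matrix $\Omega/(u-v)$: two monic matrix polynomials of the same degree lie on one leaf if and only if they have the same Smith normal form. Such polynomials make up a small part of the group $G_1[[z^{-1}]]$ of monic power series. Shapiro sets the rest of this group aside, and asks for an extension to other Lie algebras and to the trigonometric $r$-matrix.

Several families of finite-dimensional leaves are known. Hurtubise and Markman \cite{HM02} considered the rational and elliptic $r$-matrices attached to rigid bundles on smooth curves, and identified the finite-dimensional leaves with spaces of meromorphic loops. For Yang's $r$-matrix and any reductive group, leaves were described as slices in affine Grassmannians \cite{KWWY14,BFN19,MW19} and as moduli spaces of multiplicative Higgs bundles \cite{EP19,FP19}. For the standard trigonometric $r$-matrix, Williams \cite{Wil13} treated the Laurent polynomial loops. See \cite{DHR13} for an analytic version of the dual group.

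Here we treat all nondegenerate $r$-matrices at once, on the whole formal loop group. An $r$-matrix determines a curve $C$, a group $A$ of rational loops on $C$, and a bounded open subgroup $\La$ of the group of adelic loops. We call $\La g\La$ the Smith normal form of $g\in A$. It consists of a divisor with coefficients in dominant coweights, together with one local double coset in the rational and trigonometric cases. Our main result, Theorem~\ref{main}, has four parts.
\begin{enumerate}
\item The leaf of a rational loop is finite-dimensional and has constant Smith normal form. The discrete group $\Sigma=A\cap\La$ permutes transitively the leaves with a given form.
\item A Smith normal form occurs if and only if its degree, an element of a quotient of the fundamental group, vanishes.
\item The ambiguity $\Sigma$ disappears in a suitable simply connected group. For instance, if the structure group is simply connected and $g$ has a nonzero divisor, then the leaf of $g$ consists of all rational loops with the same Smith normal form.
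\item Every other leaf is infinite-dimensional, and is Zariski dense in a double coset of $\La$.
\end{enumerate}
In particular, a leaf of $G_1[[z^{-1}]]$ either consists of rational loops with a given divisor or is dense in the whole group. We also obtain the leaves of all matrix polynomials with nonzero determinant, monic or not, and explicit answers for the standard trigonometric and the elliptic $r$-matrices.

Section 1 sets up $r$-matrices and the Sklyanin bracket in adelic terms. Section 2 contains the classification. In section 3 we find dimensions and closures of leaves and work out the three classical examples. Section 4 compares the results with earlier work and says what is left open.

\section{Poisson-Lie structure}

Throughout, $\fg$ is a simple complex Lie algebra, $G$ is its adjoint group, and $Q^\vee\subset P^\vee$ are the coroot and coweight lattices. A tilde refers to the simply connected cover.

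\subsection{Adelic Manin triples}

Let $C$ be a smooth connected projective curve with function field $K$, completions $O_q\subset K_q$, and adeles $\OO\subset\A$. Fix a $K$-form $\fa$ of $\fg$ with Killing form $\kappa$, and a rational $1$-form $\omega\ne0$. The Lie algebra $\fd=\fa\otimes_K\A$ has the nondegenerate invariant form
$$
(X,Y)=\sum_{q\in C}\res_q\kappa(X_q,Y_q)\,\omega,
$$
and $\fa^\perp=\fa$ by Serre duality. A \emph{lattice} in $\fd$ is the product of the completed stalks of a vector bundle on $C$ with generic fibre $\fa$. A subspace is \emph{open} if it contains a lattice, and a subset is \emph{bounded} if it lies in one.

\begin{defn}\label{def-r}
An \emph{$r$-matrix} is a bounded open isotropic Lie subalgebra $\fl\subset\fd$ such that $\fd=\fa\oplus\fl$.
\end{defn}

Then $\fl^\perp=\fl$. We write $X=X_+-X_-$ with $X_+\in\fa$ and $X_-\in\fl$, so that
\begin{equation}\label{adjoint}
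(X_+,Y)=-(X,Y_-).
\end{equation}
The $r$-matrix $r(x,y)$ in the usual sense is the integral kernel of the operator $X\mapsto X_+$.

\begin{remark}
Definition~\ref{def-r} covers all nondegenerate skew-symmetric solutions of the classical Yang--Baxter equation, up to equivalence. Indeed, by \cite{Abe26}, which builds on \cite{BD82,BG18}, every such solution is attached to an acyclic sheaf of Lie algebras on an irreducible plane cubic, whose Killing form takes values in the structure sheaf. Take for $C$ the normalization of the cubic, for $\omega$ a generator of its dualizing sheaf, for $\fa$ the generic fibre of the sheaf, and for $\fl$ the product of its completed stalks. Acyclicity means that $\fd=\fa\oplus\fl$.
\end{remark}

Put $\fm=\OO\fl=\prod_q\fm_q$. This is a lattice and a Lie subalgebra. Let $C_*$ be the set of poles of $\omega$, and $C^\circ=C\setminus C_*$. The next lemma is a form of the Belavin--Drinfeld trichotomy.

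\begin{lemma}\label{trich}
The form $\omega$ has no zeros, and $\fl=\prod_{q\in C^\circ}\fm_q\times\fl_*$, where $\fm_q\simeq\fg\otimes O_q$ and $\fl_*$ is supported on $C_*$. Thus, up to scaling $\omega$, either $C$ is elliptic, or $(C,\omega)$ is $(\PP^1,dz/z)$ or $(\PP^1,dz)$.
\end{lemma}

\begin{proof}
Since $[\fm,\fm]\subset\fm$, we have $\kappa(\fm,\fm)\subset\OO$. Also $\fm^\perp\subset\fl\subset\fm$. If $\omega$ has order $k\ge0$ at $q$ and $t$ is a local parameter, then $t^{-k}\fm_q\subset\fm^\perp$. Hence $k=0$ and $\fm_q=\fm_q^\perp\subset\fl$. So $\fm_q/t\fm_q$ has a nondegenerate Killing form, and $\fm_q\simeq\fg\otimes O_q$ by rigidity of semisimple Lie algebras.
\end{proof}

\subsection{Groups and curves}

Let $\bG\subset\End_K(\fa)$ be the adjoint group of $\fa$, and put
$$
A=\bG(K),\qquad D=\bG(\A),\qquad \wt A=\wt\bG(K),\qquad\wt D=\wt\bG(\A).
$$
By the theorems of Tsen and Steinberg \cite{Ste65}, $\bG$ is quasi-split. Let $\bU^\pm$ be the unipotent radicals of two opposite Borel subgroups defined over $K$. For every field $k\supset K$, the group $\wt\bG(k)$ is generated by $\bU^\pm(k)$, see \cite{Ste68}. This implies \emph{strong approximation}: $\wt A\,\wt\bG(K_q)$ is dense in $\wt D$ for every $q$.

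Let $\La\subset D$ be the group generated by $\exp\fl$. By Lemma~\ref{trich},
$$
\La=\prod_{q\in C^\circ}G(O_q)\times\La_*,
$$
where $\La_*$ is an extension of a connected complex Lie group by a pro-unipotent congruence subgroup. We do not assume that $\La_*$ is algebraic. The group
$$
\Sigma=A\cap\La
$$
has Lie algebra $\fa\cap\fl=0$. So it is discrete, and it is finite if $\La_*$ is algebraic.

A \emph{curve} in $\fd$ or $D$ is a map from a domain in $\C$ which has uniformly bounded poles and holomorphic Laurent coefficients. For a curve in $\La$ we also require $\dot mm^{-1}\in\fl$. If $u$ is a curve in $\fl$ with simply connected domain, the equation $\dot m=um$ can be solved in $\La$, since it is a linear equation on each of the finite-dimensional quotients of $\fm$ by its sublattices $\fm(-\Delta)$. Every element of $\La$ is a product of exponentials, so any two points of $\La$ lie on an \emph{entire} curve, that is, one with domain $\C$.

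\begin{lemma}\label{rational}
Let $h$ be a curve in $D$ with $\dot h=ah-ha'$, where $a,a'$ are curves in $\fa$. If one value of $h$ lies in $A$, then all do. The same holds for $\wt D$ and $\wt A$.
\end{lemma}

\begin{proof}
All derivatives of $h$ at the given point lie in $\End_K(\fa)$. This subspace of $\End_\A(\fd)$ is cut out by continuous linear functionals, so Taylor's formula applies. For $\wt D$, use a faithful representation of $\wt\bG$.
\end{proof}

\subsection{Poisson structure on formal loops}

Fix a nonempty finite set $S\subset C$, and put $F=\prod_{p\in S}K_p$ and $\ff=\fa\otimes_KF\subset\fd$. The \emph{formal loop group} is $\bG(F)$. We call the elements of $A\subset\bG(F)$ \emph{rational loops}. Let $\La_S$ and $\fl_S$ be the projections of $\La$ and $\fl$ to $\bG(F)$ and $\ff$. For $X\in\ff$, let $R_\pm X\in\ff$ be the projections of $X_\pm$.

A \emph{regular function} $\phi$ on $\bG(F)$ is a polynomial in the Laurent coefficients of the matrix entries. Its gradients are defined by $(\nabla\phi,Z)=d\phi(Zg)$ and $\nabla'\phi=\Ad_g^{-1}\nabla\phi$. The Sklyanin bracket is
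$$
\{\phi,\psi\}=(R_+\nabla\phi,\nabla\psi)-(R_+\nabla'\phi,\nabla'\psi).
$$
The Hamiltonian vector of $\phi$ at $g$ is $\xi_X(g)$ with $X=\nabla\phi$, where
\begin{equation}\label{xi}
\xi_X(g)=X_+g-gY_+=X_-g-gY_-,\qquad Y=\Ad_g^{-1}X,
\end{equation}
and we keep only the components at $S$. Every $X\in\ff$ is the gradient at $g$ of a linear function.

\begin{defn}
A curve $g(\tau)$ in $\bG(F)$, defined on a simply connected domain, is \emph{Hamiltonian} if $\dot g=\xi_{X(\tau)}(g)$ for some curve $X(\tau)$ in $\ff$. A \emph{symplectic leaf} is a class of points connected by chains of Hamiltonian curves.
\end{defn}

On a finite-dimensional Poisson subvariety these are the usual holomorphic leaves. By~\eqref{xi}, inversion sends leaves to leaves.

The basic example is Yang's $r$-matrix, for which $\omega=dz$, $\fa=\fg(z)$ and $\fl_*=z^{-1}\fg[[z^{-1}]]$. For $S=\{\infty\}$ we get $\La_S=G_1[[z^{-1}]]$, the operator $R_+$ takes the polynomial part, and \eqref{xi} is the vector field used in \cite{Sha16}. For any $r$-matrix and $S=\{p\}\subset C^\circ$ we get $\La_S=G[[t]]$.

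\section{Symplectic leaves}

\subsection{Smith normal form}

\begin{defn}
The \emph{Smith normal form} of $d\in D$ is the double coset $\La d\La$.
\end{defn}

By the Cartan decomposition, it consists of dominant coweights $\la_q$ for $q\in C^\circ$, almost all zero, and of a double coset of $\La_*$. We have $\la_q\neq0$ if and only if $d$ has a pole at $q$. For a matrix polynomial, the $\la_q$ record the orders of vanishing of the invariant polynomials.

Let $D^+$ be the image of $\wt D$ in $D$. The quotient $D/D^+$ is abelian of finite exponent. Since $\La$ is generated by one-parameter subgroups, $\La\subset D^+$. The \emph{degree} $\deg d$ is the class of $d$ in $D/AD^+$; it depends only on the Smith normal form. The following is standard, cf.\ \cite{Hei10}.

\begin{lemma}
The group $D/AD^+$ is the group of coinvariants of $P^\vee/Q^\vee$ under the Galois group of $K$. If $\fa$ is split, then $\deg d\in P^\vee/Q^\vee$ is the sum over $q\in C$ of the classes of $d_q$ in $\pi_0(G(K_q))=P^\vee/Q^\vee$.
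\end{lemma}

\begin{proof}
Let $\bT$ be the torus of our Borel subgroups. The Bruhat decomposition gives $D/AD^+=\bT(\A)/\bT(K)\im\wt\bT(\A)$. The Galois group permutes the fundamental coweights and the simple coroots, so $\bT$ and $\wt\bT$ are products of Weil restrictions of $\mathbb G_m$. Hence $\bT(\A)/\bT(K)$ is a product of idele class groups, and the degree maps it onto the coinvariants of $P^\vee$ with divisible kernel. The same holds for $\wt\bT$ and $Q^\vee$. A divisible group has trivial image in a group of finite exponent.
\end{proof}

To separate the leaves with a common Smith normal form, we attach a simply connected group $\wh D$ to each $g\in A$. Put $\La'=g\La g^{-1}$. Its Lie algebra $\fl'=\Ad_g\fl$ is again an $r$-matrix. Let $H$ be the group generated by $\La$ and $\La'$.
\begin{itemize}
\item If $H$ is unbounded, put $\wh D=\wt D$ and $\wh A=\wt A$. This is the case whenever some $\la_q(g)\neq0$, because $G(O_q)$ is a maximal bounded subgroup of $G(K_q)$ and equals its own normalizer.
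\item If $H$ is bounded, then $H=\prod_{q\in C^\circ}G(O_q)\times H_*$, where $H_*$ is an extension of a connected Lie group by a congruence subgroup. Let $\wh D$ be the simply connected group with the same Lie algebra $\fh$, and let $\wh A$ be its connected subgroup with the finite-dimensional Lie algebra $\fa\cap\fh$.
\end{itemize}
In both cases let $\wh\La,\wh\La'\subset\wh D$ be the subgroups generated by $\exp\fl$ and $\exp\fl'$, and write $y\mapsto\bar y$ for the map $\wh A\to A$.

\subsection{Classification of symplectic leaves}

\begin{theorem}\label{main}
For any $r$-matrix and any $S$, the symplectic leaves of $\bG(F)$ are as follows.
\begin{enumerate}
\item The leaf $\Sc_g$ of a rational loop $g$ is finite-dimensional, does not depend on $S$, and consists of rational loops with the same Smith normal form as $g$. The group $\Sigma$ acts transitively on the leaves with this form, both by left and by right translations.
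\item A double coset $\La d\La$ is the Smith normal form of a leaf if and only if $\deg d=0$.
\item For rational $g$ one has
$$
\Sc_g=\bigl\{\bar yg\;\big|\;y\in\wh A\cap\wh\La\wh\La'\bigr\}.
$$
\item If $g$ is not rational, then $\Sc_g$ is infinite-dimensional and is a Zariski dense subset of $\La_Sg\La_S$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Parts 1 and 2 rest on a factorization along curves, which replaces the dressing action. For part 3 we show that the monodromy of this factorization acts trivially on the set of leaves. For part 4 we show that the conormal vectors to the closure of a leaf span an ideal in a simple Lie algebra.

Call $x\in D$ \emph{transversal} if $\fa\cap\Ad_x\fl=0$. Taking orthogonal complements, we then get $\fd=\fa\oplus\Ad_x\fl$. All points of $A\La$ are transversal.

\begin{prop}\label{factor}
Let $x(\tau)$ be a curve in $D$ with $x(\tau_0)\in A\La$. Then $x(\tau)\in A\La$ outside a discrete set of $\tau$. On a simply connected domain avoiding this set, $x=hm$ with curves $h$ in $A$ and $m$ in $\La$. The factors are unique up to $(h,m)\mapsto(h\si,\si^{-1}m)$ with a constant $\si\in\Sigma$. The same holds in $\wh D$, for either of the groups $\wh\La$ and $\wh\La'$.
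\end{prop}

\begin{proof}
The spaces $\Ad_{x(\tau)}\fl$ lie between two fixed lattices. So transversality is the invertibility of a finite matrix holomorphic in $\tau$, and it fails only on a discrete set. Off this set,
$$
x^{-1}\dot x=\Ad_x^{-1}a+b
$$
with curves $a$ in $\fa$ and $b$ in $\fl$. Write $x(\tau_0)=h_0m_0$, and solve $\dot m=mb$ with $m(\tau_0)=m_0$ on the universal cover of the complement of the discrete set. Then $h=xm^{-1}$ satisfies $\dot h=ah$, so it lies in $A$ by Lemma~\ref{rational}. For two factorizations, $h^{-1}h_1=mm_1^{-1}$ has logarithmic derivative in $\fa\cap\fl=0$. The proof for $\wh D$ is the same; in the bounded case $a\in\fa\cap\fh$ because $\fl,\fl'\subset\fh$.
\end{proof}

The solution depends holomorphically on parameters. So the factorization also exists locally for holomorphic maps from a complex manifold to $A\La$.

\begin{prop}\label{ham}
A Hamiltonian curve through $g\in\bG(F)$ lies in $\La_Sg\La_S$. The Hamiltonian curves through $g\in A$ are exactly the curves in $A$ of the form $m_1(\tau)\,g\,m_2(\tau)^{-1}$, with curves $m_1,m_2$ in $\La$ passing through $1$ at the same time.
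\end{prop}

\begin{proof}
Let $g(\tau)$ be Hamiltonian with $g(0)=g$, and let $X(\tau),Y(\tau)\in\ff$ be as in \eqref{xi}. Solve $\dot m_1=X_-m_1$ and $\dot m_2=Y_-m_2$ in $\La$ with $m_i(0)=1$. By \eqref{xi}, $g(\tau)=m_1gm_2^{-1}$ at $S$. Now let $g\in A$, and consider $h=m_1gm_2^{-1}$ as a curve in $D$. We have $Xh=hY$ at $S$, and also away from $S$, where both sides vanish. Hence $\dot h=X_-h-hY_-=X_+h-hY_+$, and $h$ lies in $A$ by Lemma~\ref{rational}.

Conversely, let $h=m_1gm_2^{-1}$ be a curve in $A$, so that $\dot h=uh-hv$ with curves $u,v$ in $\fl$. Formula \eqref{xi} makes sense for $h\in A$ and any $X\in\fd$. For $X=\dot hh^{-1}-u$ we have $X_+=\dot hh^{-1}$ and $Y=-v\in\fl$, whence $\xi_X(h)=\dot h$. It remains to move $X$ into $\ff$. Choose a lattice $\mathfrak n$ contained in all the spaces $\fl\cap\Ad_{h(\tau)}\fl$. Then $\xi_X(h)$ depends only on the class of $X$ in the finite-dimensional space $\fd/(\fa+\mathfrak n)$. Since $C\setminus S$ is affine, $\ff$ maps onto this space.
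\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts 1 and 2]
By Proposition~\ref{ham}, $\Sc_g$ lies in $A\cap\La g\La$ and does not depend on $S$, and translations by $\Sigma$ permute the leaves. The loops in $A\cap\La g\La$ have bounded poles, so they lie in an affine variety of finite type.

Let $g'=\ell g\ell'\in A$ with $\ell,\ell'\in\La$. Take an entire curve $\ell(\tau)$ with $\ell(0)=1$ and $\ell(1)=\ell$. The curve $\ell(\tau)g$ is transversal at $0$ and $1$. Factor it as $hm$ on a simply connected domain containing both points, with $h(0)=g$. Then $h$ is Hamiltonian by Proposition~\ref{ham}, and $h(1)\in A\cap g'\La=g'\Sigma$. So the right action of $\Sigma$ is transitive. Inversion gives the same for the left action.

Part 2 says that $\La A\La=AD^+$. The inclusion $\subset$ is clear. We claim that $\La A\La$ is a group. Let $d_1,d_2\in\La A\La$, and choose $\ell_i\in\La$ with $\ell_id_i\in A\La$. By Proposition~\ref{factor}, a general point $\ell$ of an entire curve through $\ell_1$ and $\ell_2$ satisfies both $\ell d_1\in A\La$ and $\ell d_2\in A\La$. Hence
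$$
d_1^{-1}d_2=(\ell d_1)^{-1}(\ell d_2)\in\La A\La,
$$
which proves the claim.

Any element of $\bU^\pm(K_q)$ is conjugated into $\La$ by $2\rho^\vee(f)\in A$, for $f\in K$ with a zero or a pole of high order at $q$. So the group $\La A\La$ contains the image of every $\wt\bG(K_q)$. It also contains $\prod_{q\in C^\circ}G(O_q)$, and therefore $D^+$.
\end{proof}

\subsection{Connectedness}

Fix $g\in A$ and put
$$
\Yc=\wh A\cap\wh\La\wh\La',\qquad\wh\Sigma=\wh A\cap\wh\La,\qquad\wh\Sigma'=\wh A\cap\wh\La'.
$$
The \emph{components} of $\Yc$ are the classes of points connected by chains of curves $m(\tau)m'(\tau)\in\wh A$, where $m$ and $m'$ are curves in $\wh\La$ and $\wh\La'$.

The leaf $\Sc_g$ is the image of the component of $1$ under $y\mapsto\bar yg$. Indeed, by Proposition~\ref{ham} such curves give Hamiltonian curves. Conversely, for a Hamiltonian curve $m_1\bar ygm_2^{-1}$ we may lift $m_1$ and $gm_2g^{-1}$ to $\wh D$. The resulting curve through $y$ has logarithmic derivative in $\fa$, so it stays in $\wh A$. Thus we have to show that $\Yc$ has only one component.

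The groups $\wh\Sigma$ and $\wh\Sigma'$ act on the set of components from the left and from the right. Both actions are transitive, by the argument used for part 1. They commute, so an element which fixes one component fixes all of them. Let $N\subset\wh\Sigma$ and $N'\subset\wh\Sigma'$ be the kernels of the two actions. Our aim is to prove $N=\wh\Sigma$.

\begin{lemma}\label{generate}
The group $\wh H$ generated by $\wh\La$ and $\wh\La'$ satisfies $\wh A\wh H=\wh D$.
\end{lemma}

\begin{proof}
In the bounded case $\wh H=\wh D$. Otherwise $\wh H$ is open in $\wt D$, and its projection to some $\wt\bG(K_q)$ is unbounded. By a theorem of Tits \cite{Pra82}, a proper open subgroup of $\wt\bG(K_q)$ is bounded. So this projection is surjective, and $\wh H\cap\wt\bG(K_q)$ is an open normal subgroup of $\wt\bG(K_q)$. It then contains $\bU^\pm(K_q)$, and is the whole group. Now apply strong approximation.
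\end{proof}

Let $x(\tau)$ be a curve in $\wh D$ defined near $0$, with $x(\tau)\in\wh A\wh\La$ for $\tau\ne0$. Continuation around $0$ changes the factor $h$ of Proposition~\ref{factor} into $h\mu(x)$. The \emph{local monodromy} $\mu(x)\in\wh\Sigma$ is defined up to conjugation. Using $\wh\La'$ in place of $\wh\La$, we define $\mu'(x)\in\wh\Sigma'$.

\begin{prop}\label{local}
Every local monodromy $\mu(x)$ lies in $N$.
\end{prop}

\begin{proof}
Suppose first that both $\mu(x)$ and $\mu'(x)$ are defined, and write $x=hm=h'm'$. Then $y=h^{-1}h'=mm'^{-1}$ is a multivalued curve in $\Yc$, which joins $y$ to $\mu(x)^{-1}y\mu'(x)$. Therefore
\begin{equation}\label{swap}
\mu(x)\in N\iff\mu'(x)\in N'.
\end{equation}

Now take $\ell_1,\dots,\ell_k$, with $\ell_j\in\wh\La$ for odd $j$ and $\ell_j\in\wh\La'$ for even $j$, and put $x_j(\tau)=x(\tau)\ell_1\cdots\ell_j$. Fix a small $\tau_1\neq0$. By Lemma~\ref{generate} there is a tuple $(\ell_j)$ with $x_k(0)\in\wh A$. There is another tuple of the same length with $x_j(\tau_1)\in\wh A$ for all $j\geq1$: choose a suitable $\ell_1$ and let the others be $1$. Join the two tuples by an entire curve. By Proposition~\ref{factor}, a general tuple on it satisfies
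$$
x_k(0)\in\wh A\wh\La,\qquad x_j(\tau_1)\in\wh A\wh\La\cap\wh A\wh\La'\quad(1\le j\le k).
$$
By the same proposition, $\mu(x_j)$ and $\mu'(x_j)$ are then defined for all $j\ge1$, and $\mu(x_k)=1$. Right multiplication by $\ell_j$ preserves $\mu$ for odd $j$ and $\mu'$ for even $j$. Applying \eqref{swap} to $x_k,\dots,x_1$ in turn, we get $\mu(x)\in N$.
\end{proof}

\begin{prop}\label{global}
The group $\wh\Sigma$ is generated by local monodromies.
\end{prop}

\begin{proof}
Let $\si\in\wh\Sigma$. Choose entire curves $a(\tau)$ in $\wh A$ and $m(\tau)$ in $\wh\La$, equal to $1$ at $\tau=0$ and to $\si$ at $\tau=1$. For $\wh A=\wt A$, such a curve is obtained by writing $\si$ as a product of elements of $\bU^\pm(K)$.

We first find a connected open subgroup $\La^0\subset\wh\La$, a simply connected complex manifold $M$, and a holomorphic map $M\to\wh D/\La^0$ which is proper with connected fibres onto a set containing both curves. In the bounded case take $M=\wh D/\La^0$, where $\La^0$ is a connected normal subgroup of finite codimension.

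In the unbounded case we use Bott--Samelson varieties, for which see \cite{Kum02,PR08}. Let $Q\supset C_*$ be a nonempty finite set outside which $a(\tau)$ has no poles. Let $I\subset\prod_{q\in Q}\wt\bG(K_q)$ be a product of Iwahori subgroups, let $P_i\supset I$ be the minimal parahoric subgroups, and let $I^0\subset\wh\La$ be a pro-unipotent open normal subgroup of $I$. Put
$$
\La^0=I^0\times\prod_{q\notin Q}\wt G(O_q),\qquad M=P_{i_1}\times^I\dots\times^IP_{i_n}/I^0.
$$
The product map $M\to\wt D/\La^0$ is proper. Its nonempty fibres are connected, because each convolution of a Schubert variety with $P_i/I$ has only points and projective lines as fibres. Choose the word so that every index occurs and the image contains the two bounded curves. The variety $M$ is a principal $I/I^0$-bundle over a tower of $\PP^1$-bundles, so $\pi_1(M)$ is a quotient of $\pi_1(I/I^0)$. Since $\wt\bG$ is simply connected, the latter group is generated by the simple affine coroots. The $i$-th of them is contractible in $P_i$. Hence $M$ is simply connected.

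Let $M^\circ\subset M$ be the transversal locus. It is the complement of a proper analytic subset, so it is connected. By Proposition~\ref{factor}, the factor $h$ is a multivalued holomorphic function on $M^\circ$, with monodromy $\pi_1(M^\circ)\to\wh\Sigma$. Since $M$ is simply connected, $\pi_1(M^\circ)$ is generated by conjugates of boundaries of small holomorphic discs. So the image is generated by local monodromies.

It remains to see that $\si$ lies in this image. Choose points $y_0,y_1\in M$ over $1$ and $\si$. The pull-back of $M$ along either of our curves is a connected analytic space which maps to $M^\circ$. So we can go from $y_0$ to $y_1$ by a chain of discs lying over $a(\tau)$, and return by a chain lying over $m(\tau)$. Along the first chain $h=a(\tau)$ changes from $1$ to $\si$. Along the second one $h$ is constant. This loop has monodromy $\si$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
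By Propositions~\ref{local} and~\ref{global}, $\wh\Sigma$ acts trivially on the set of components of $\Yc$. It also acts transitively, so there is only one component.
\end{proof}

The bracket \eqref{xi} is also defined on $\wt\bG(F)$, and there the same proof gives the exact analogue of Shapiro's theorem. Let $\wt\La\subset\wt D$ be the group generated by $\exp\fl$.

\begin{cor}
If $g\in\wt A$ has a pole in $C^\circ$, then its leaf in $\wt\bG(F)$ is $\wt A\cap\wt\La g\wt\La$.
\end{cor}

\begin{proof}
The leaf is the translate by $g$ of the component of $1$ in $\Yc$, and $\Yc g=\wt A\cap\wt\La g\wt\La$.
\end{proof}

\subsection{Leaves of non-rational loops}

For $X\in\ff$ consider the vector field
$$
V_X(y)=y\,R_-(\Ad_y^{-1}X)
$$
on $\bG(F)$. Fix $g$, and let $\Rc$ be the coordinate ring of the affine scheme of loops which map $\prod_{p\in S}\fm_p$ into a fixed lattice of $\ff$. We take the lattice to be an $\fm$-submodule so large that this scheme contains $\La_Sg\La_S$. Since $R_-$ takes values in $\fl_S$, the field $V_X$ defines a derivation $\partial_X$ of $\Rc$.

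\begin{lemma}\label{action}
One has $[\partial_X,\partial_{X'}]=\partial_{[X,X']}$.
\end{lemma}

\begin{proof}
Put $Y=\Ad_y^{-1}X$ and $Y'=\Ad_y^{-1}X'$. Then $\partial_XY'=-[R_-Y,Y']$, so
$$
y^{-1}[\partial_X,\partial_{X'}]\,y=[R_-Y,R_-Y']-R_-\bigl([R_-Y,Y']+[Y,R_-Y']\bigr).
$$
The element $[Y,Y']+[R_-Y,Y']+[Y,R_-Y']$ of $\ff$ equals $[Y_+,Y'_+]-[Y_-,Y'_-]$ in $\fd$, so $R_-$ sends it to $[R_-Y,R_-Y']$. Hence the right-hand side is $R_-[Y,Y']$.
\end{proof}

As $\bG$ is quasi-split, $\fa$ has a $K$-basis $e_1,\dots,e_n$ of nilpotent elements. Let $\Delta$ be a sufficiently large divisor, and put
$$
E_i=H^0\bigl(C\setminus S,\mathcal O(-\Delta)\bigr)e_i\subset\ff,\qquad E=E_1\oplus\dots\oplus E_n.
$$
By sufficiently large we mean that, for all these sections, the adele formed by their components outside $S$ lies in $\fl$. Then $R_-X=0$ and $\xi_X=-V_X$ for $X\in E$. Each $E_i$ is infinite-dimensional, and $E^\perp\subset\fa$ by Serre duality on $C\setminus S$.

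\begin{lemma}\label{flow}
For $X\in E_i$, the field $\xi_X$ has an integral curve through every point $y\in\bG(F)$.
\end{lemma}

\begin{proof}
The element $Y=\Ad_y^{-1}X\in\ff$ is nilpotent, so $x(\tau)=\exp(-\tau Y)$ is a curve in $D$. Near $0$ write $x=hm$ with $h(0)=m(0)=1$. Differentiation gives $\Ad_mY=\Ad_h^{-1}Y=-h^{-1}\dot h-\dot mm^{-1}$. Thus $(\Ad_mY)_-=\dot mm^{-1}$, which says that $y\,m(\tau)^{-1}$ is an integral curve of $-V_X$.
\end{proof}

\begin{prop}\label{prime}
Let $\fp\subset\Rc$ be a prime ideal stable under $\partial_X$ for all $X\in E$. Then either all complex points of $V(\fp)$ are rational loops, or $V(\fp)$ is stable under right translations by $\La_S$.
\end{prop}

\begin{proof}
Let $L$ be the fraction field of $\Rc/\fp$. Let $\eta$ be the generic point, a loop with coefficients in $L$, and let $\ff_L$ be the completed extension of scalars of $\ff$. For $\phi\in\fp$ define $s(\phi)\in\ff_L$ by
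$$
(s(\phi),X)=\partial_X\phi\bmod\fp,\qquad X\in\ff.
$$
Let $\Nc$ be the $L$-span of these elements. By assumption $s(\phi)$ is orthogonal to $E$. By \eqref{adjoint}, $s(\phi)=-\Ad_\eta R_+\nabla'\phi$. Therefore
\begin{equation}\label{both}
\Nc\subset\fa\otimes_\C L,\qquad\Ad_\eta^{-1}\Nc\subset\fa\otimes_\C L.
\end{equation}

For $X\in E$ the derivation $\partial_X$ acts on $L$, and Lemma~\ref{action} gives
$$
s(\partial_X\phi)=\partial_Xs(\phi)+[X,s(\phi)].
$$
Extending $X\mapsto\partial_X$ linearly over $L$, we see that the right-hand side lies in $\Nc$ for all $X\in E\otimes L$. By \eqref{both}, $s(\phi)$ involves only finitely many elements of $L$. So $\partial_Xs(\phi)=0$ for $X$ in a subspace of finite codimension of $E\otimes L$. This subspace contains a nonzero element of each $E_i\otimes L$. Let $K_L$ be the fraction field of $K\otimes L$. We conclude that $[e_i,s(\phi)]\in K_L\Nc$ for all $i$ and $\phi$. Thus $K_L\Nc$ is an ideal of the simple Lie algebra $\fa\otimes_KK_L$.

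Suppose that $\Nc\ne0$. Then $\Nc$ spans this Lie algebra, and by \eqref{both} the matrix of $\eta$ has entries in $K_L$. So there are finite-dimensional $\C$-subspaces $U\subset K$ and $W\subset\End_K(\fa)$ such that $f\eta\in W\otimes L$ for some nonzero $f\in U\otimes L$. The non-injectivity of the map $f\mapsto fy\bmod W$ on $U$ is a closed condition on $y$. Hence it holds at all complex points of $V(\fp)$, and these points are rational.

Suppose that $\Nc=0$. Then $R_+\nabla'\phi=0$ at $\eta$ for all $\phi\in\fp$, so $\nabla'\phi$ is orthogonal to $R_-\ff$. Since $\fa+\ff$ is dense in $\fd$, the space $R_-\ff$ is dense in $\fl_S$. Thus $\fp$ is stable under the left-invariant vector fields of $\fl_S$. By Taylor's formula, $V(\fp)$ is stable under right translations by $\exp\fl_S$, and hence by $\La_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 4]
Let $g$ be non-rational. By Proposition~\ref{ham}, its leaf lies in $\La_Sg\La_S$ and contains no rational loop. By Lemma~\ref{flow}, the ideal $J\subset\Rc$ of the leaf is stable under $\partial_X$ for $X\in E$. As $J$ is radical, a minimal prime $\fp$ over $J$ is the contraction of $J\Rc_\fp$, so it is stable too. Every point $y\in\Sc_g$ lies in some such $V(\fp)$, and Proposition~\ref{prime} gives $y\La_S\subset V(J)$. Hence the closure of $\Sc_g$ is stable under right translations by $\La_S$. Applying this to $g^{-1}$, we get the same for left translations. So the closure contains $\La_Sg\La_S$.

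Finally, suppose that the Hamiltonian vectors at $g$ span a finite-dimensional space. Then each $E_i$ contains some $X\neq0$ with $V_X(g)=0$, that is, with $\Ad_g^{-1}X=R_+\Ad_g^{-1}X\in\fa$. This would make $g$ rational.
\end{proof}

\section{Properties of symplectic leaves}

\subsection{Dimensions and closures}

\begin{prop}
For rational $g$,
$$
\dim\Sc_g=\sum_{q\in C^\circ}\langle2\rho,\la_q(g)\rangle+\dim\fl_*/(\fl_*\cap\Ad_g\fl_*).
$$
If $\La_*$ is algebraic, a rational loop $g'$ lies in $\overline{\Sc_g}\,\Sigma$ if and only if $\la_q(g')\le\la_q(g)$ for all $q\in C^\circ$ and $g'$ lies in the closure of $\La_*g\La_*$ at $C_*$.
\end{prop}

\begin{proof}
By \eqref{xi}, the kernel of $X\mapsto\xi_X(g)$ on $\fd$ is $\fa\oplus(\fl\cap\Ad_g\fl)$. As in Proposition~\ref{ham}, $\ff$ and $\fd$ have the same image. This gives the dimension.

The conditions on $g'$ say that $g'\in\overline{\La g\La}$, so they are necessary. Suppose that they hold. Modulo a congruence subgroup, $\overline{\La g\La}$ is an irreducible variety of finite type. So there is a curve $x(\tau)$ with $x(0)=g'$ and $x(\tau)\in\La g\La$ for $\tau\neq0$. Its factor $h(\tau)$ tends to $g'$, and for $\tau\neq0$ it lies in $A\cap\La g\La=\Sc_g\Sigma$. Since $\Sigma$ is finite, $g'\in\overline{\Sc_g}\,\Sigma$.
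\end{proof}

\subsection{Yang's $r$-matrix}

Here $\La_*=G_1[[z^{-1}]]$ and $\Sigma=1$. By the Cartan decomposition, a double coset of $\La_*$ is represented by $az^\mu b$, with $\mu$ dominant and $a,b\in G$. Let $L_\mu$ be the centralizer of $\mu$, and let $U_\mu^\pm$ be generated by the root subgroups with $\pm\langle\alpha,\mu\rangle>0$. The pair $(a,b)$ is unique up to $(a,b)\mapsto(alu,u^-l^{-1}b)$, where $l\in L_\mu$, $u\in U^+_\mu$ and $u^-\in U^-_\mu$. We call its class the \emph{leading term}. Theorem~\ref{main} now reads as follows.

\begin{cor}\label{yang}
The finite-dimensional leaves of $G((z^{-1}))$ are in bijection with the data of a finitely supported family $(\la_q)_{q\in\C}$ of dominant coweights, a dominant coweight $\mu\equiv\sum\la_q\bmod Q^\vee$, and a leading term. Their dimensions are $\langle2\rho,\mu+\sum\la_q\rangle$.

The finite-dimensional leaves of $G_1[[z^{-1}]]$ are in bijection with the families $(\la_q)$ such that $\sum\la_q\in Q^\vee$. Every other leaf of $G_1[[z^{-1}]]$ is Zariski dense in this group.
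\end{cor}

\begin{cor}
Two $m\times m$ matrix polynomials with nonzero determinants lie on the same leaf of $GL_m((z^{-1}))$ if and only if they have the same Smith normal form over $\C[z]$ and lie in the same double coset of $(GL_m)_1[[z^{-1}]]$.
\end{cor}

\begin{proof}
A scalar $X$ gives zero in \eqref{xi}. So the Hamiltonian curves are the lifts of those in $PGL_m((z^{-1}))$ with constant determinant. As in Proposition~\ref{ham}, a curve through a polynomial $P$ has the form $m_1Pm_2^{-1}$ with $m_i\in\wt\La$, and it preserves both invariants. Conversely, let $P$ and $P'$ have the same invariants. By Corollary~\ref{yang}, the leaf of $P$ contains $cP'$ for some $c\in\C(z)^\times$. Comparing Smith normal forms shows that $c$ is constant. The coefficient of the highest power of $z$ is an invariant of the double coset, so $c=1$.
\end{proof}

For monic polynomials of equal degree the second condition is automatic, and we recover the main theorem of \cite{Sha16}.

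\subsection{The standard trigonometric $r$-matrix}

Here $\omega=dz/z$ and $\fa=\fg(z)$. Let $B_\pm\subset G$ be opposite Borel subgroups with common torus $T$, and write $[\,\cdot\,]$ for their projections to $T$. Then
$$
\La_*=\bigl\{(b,b')\in G[[z]]\times G[[z^{-1}]]\;\big|\;b(0)\in B_+,\ b'(\infty)\in B_-,\ [b(0)][b'(\infty)]=1\bigr\},
$$
and $\Sigma$ is the $2$-torsion subgroup $T[2]\simeq P^\vee/2P^\vee$.

For $u$ in the extended affine Weyl group $W\ltimes P^\vee$, choose a representative $\dot u\in G[z,z^{-1}]$ and let $|u|\in P^\vee/Q^\vee$ be its class. For a pair $u,v$ consider the torus $T^{u,v}=\{u(t)v(t)^{-1}\mid t\in T\}$. By the Iwahori--Bruhat decomposition, a double coset of $\La_*$ is represented by a pair $(a\dot u,b\dot v)$ with $a,b\in T$. Its invariants are $u$, $v$ and the class of $ab$ in $T/T^{u,v}$.

\begin{cor}
The Smith normal forms of finite-dimensional leaves are exactly the data
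$$
(\la_q)_{q\in\C^\times},\quad u,v\in W\ltimes P^\vee,\quad c\in T/T^{u,v},\qquad\text{with}\qquad\sum\la_q+|u|-|v|=0\ \text{ in }P^\vee/Q^\vee.
$$
The leaves with these data are translates of one another by $T[2]$, and have dimension
$$
\sum\langle2\rho,\la_q\rangle+\ell(u)+\ell(v)+\dim T^{u,v}.
$$
If some $\la_q\ne0$, their number is the index of $2P^\vee+Q^\vee+X_*(T^{u,v})$ in $P^\vee$. It is $1$, $2$ or $4$.
\end{cor}

\begin{proof}
Only the count needs proof. By part 3 of Theorem~\ref{main}, an element $\si\in T[2]$ satisfies $\si g\in\Sc_g$ if and only if it has a lift $\wt\si\in\wt T$ lying in $\wt\La\cdot g\wt\La g^{-1}$. As $\wt T$ normalizes $\wt\La$, we may replace $g$ by any element of its double coset, so by $(a\dot u,b\dot v)$ at $C_*$. The condition becomes
$$
(\wt\si,\wt\si)=\bigl(t\,u(t'),\;t^{-1}v(t')^{-1}\bigr)\quad\text{for some }t,t'\in\wt T.
$$
This means $\wt\si^2\in\wt T^{u,v}$, or equivalently $\wt\si\in\wt T^{u,v}\,\wt T[2]$. So the stabilizer of $\Sc_g$ is generated by $T^{u,v}[2]$ and the image of $\wt T[2]$.
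\end{proof}

\subsection{Elliptic $r$-matrices}

Elliptic $r$-matrices exist only for $\fg=\mathfrak{sl}_n$ \cite{BD82}. They come from the bundles of traceless endomorphisms of stable bundles $V$ of rank $n$ and degree prime to $n$, see \cite{HM02,BG18}. Here $C_*$ is empty and $A=PGL_n(K)$.

\begin{cor}
Two rational loops lie on the same leaf if and only if they have the same coweights $\la_q$ and the same determinant in $K^\times/(K^\times)^n$. For each finitely supported family $(\la_q)$ with $\sum\la_q\in Q^\vee$ there are exactly $n^2$ leaves.
\end{cor}

\begin{proof}
If all $\la_q$ vanish, the leaves are points. Otherwise part 3 of Theorem~\ref{main} gives $\Sc_g\subset SL_n(K)g$. In both cases the determinant is constant on leaves. An element of $\Sigma$ is given by an isomorphism $V\simeq V\otimes\mathcal L$, where $\mathcal L$ is a line bundle. By \cite{Ati57}, $V$ is simple, and such an isomorphism exists if and only if $\mathcal L^n$ is trivial. So $|\Sigma|=n^2$. If the determinant of this element is an $n$-th power, then $\mathcal L$ is trivial. Hence $\Sigma$ embeds in $K^\times/(K^\times)^n$, and acts freely on the leaves.
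\end{proof}

\section{Discussion}

The principle that leaves are components of intersections with double cosets goes back to \cite{STS85,LW90}, and Proposition~\ref{factor} is a version of it for loop groups. In the rational and elliptic cases, the link between finite-dimensional leaves and meromorphic loops is due to \cite{HM02}. The finite-dimensional leaves in Corollary~\ref{yang} are the varieties studied in \cite{KWWY14,BFN19,MW19,EP19,FP19}, up to translation. The trigonometric leaves with all $\la_q=0$ lie in the affine double Bruhat cells of \cite{Wil13}, and our count of components is an analogue of the one in \cite{KZ02}. To our knowledge, the classification for a general $r$-matrix is new, including the existence criterion and the exact description in parts 2 and 3 of Theorem~\ref{main}. So is the density of the remaining leaves.

The density statement has a linear counterpart. Biswal and Sierra \cite{BS21} showed that proper Poisson quotients of the symmetric algebras of current and loop algebras have polynomial growth. Petukhov and Sierra \cite{PS26} went on to study the Poisson primitive ideals in the loop case. Our proof does not use these results.

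Three things are not done here. First, we make the double cosets of $\La_*$ explicit only for the classical $r$-matrices of section 3. For a general $r$-matrix they remain the orbits of a finite-dimensional Lie group on each bounded piece; note that already the classification of rational $r$-matrices is wild \cite{BD82}. Second, the infinite-dimensional leaves are determined only up to their closures, which is all that regular functions can detect. Third, we have not considered degenerate $r$-matrices, or matrix polynomials whose determinant vanishes identically. It would be interesting to know which invariants replace the Smith normal form in these two situations.

\end{document}
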